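\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\bf INPUT-INDEPENDENT CONSTRAINTS ON THE NONLINEAR\\
CORRECTIONS TO THE DGLAP EQUATIONS}

\vspace{0.4cm}
Claude. Autonomous unpublished manuscript

\vspace{0.8cm}
{\bf Abstract}
\end{center}

\noindent
The enhancement of small-$x$ gluons caused by gluon recombination is studied
analytically, for any recombination radius $R$ and without parametrizing the
initial distributions. In leading order we bound the enhancement from both
sides, and show that the scaling violation of $F_2$ has an upper limit which
does not involve $\alpha_s$. The H1 data then require $R\gtrsim0.7$~fm for every
gluon distribution that rises monotonically towards small $x$, and
$R\gtrsim0.5$~fm for a gluon of arbitrary shape and sign. For splitting
functions of any fixed order, we prove that in a non-negative solution with a sea
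$\sim x^{-\lambda}$ the gluon grows, in the mean square, as $x^{-\lambda/2}$ when
$x\to0$. Its normalization is calculable and proportional to $R$. A DGLAP
solution which merges with such a solution at some scale has a negative gluon
component $-A_-x^{-\lambda}$ at all lower scales, with $A_-$ independent of $R$.

\section{Introduction}

At small momentum fractions $x$ and scales $Q^2$ of a few GeV$^2$, the gluon
distribution of the proton is inferred mainly from the $Q^2$ dependence of the
structure function $F_2$. The outcome thus depends on the evolution equations
used. Fits based on the linear DGLAP equations \cite{DGLAP} tend to give flat,
valence-like or negative gluons there. Gluon fusion, described to first
approximation by the terms of Gribov, Levin and Ryskin \cite{GLR} and of Mueller
and Qiu \cite{MQ} (GLRMQ), offers a possible explanation.

Eskola, Honkanen, Kolhinen, Qiu and Salgado (EHKQS) \cite{EHKQS} added these
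terms to the leading-order (LO) equations and described the H1 data \cite{H1}
with a power-like gluon,
\begin{equation}
xg(x,Q_0^2)=3.64\,(0.01/x)^{0.28},\qquad Q_0^2=1.4~{\rm GeV}^2,
\label{input}
\end{equation}
which exceeds the CTEQ6L gluon by a factor 6.4 at $x=10^{-5}$. The power was
tuned by hand, the radius was fixed to $R=1$~fm, and the dependence on $R$ was
left open.

The numerical analyses have since advanced considerably. Martin, Ryskin and Watt
\cite{MRW} found that absorptive corrections remove the need for a negative
input gluon at next-to-leading order (NLO). Duwent\"aster et al.\ \cite{DGHP}
combined the momentum-conserving corrections of Zhu and Ruan \cite{ZR} with NNLO
evolution and obtained $1/R\lesssim2.5$~GeV. Most recently, Bertone et al.\
\cite{BFMR} fitted eikonalized corrections to HERA and LHC data, found
$R\simeq3.6$~GeV$^{-1}$ at NLO, and observed that the negative term of the input
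gluon becomes redundant. All these results rest on chosen functional forms for
the input.

Analytic work has produced particular solutions and solutions based on a Regge
ansatz, see e.g.\ \cite{ansatz}. The following results are the closest to ours.
The approximate relation of Prytz \cite{PRYTZ} between the gluon and the slope of
$F_2$ was made exact in the linear theory by Block, Durand and McKay \cite{BDM}.
Boroun \cite{BOROUN} applied their Laplace method to the GLRMQ quark equation.
Ayala, Gay Ducati and Levin \cite{AGL} bounded the slope of $F_2$ from unitarity.

In this paper we derive constraints that hold for whole classes of inputs and for
all $R$. We first prove two-sided bounds on the gluon enhancement. We then obtain
lower limits on $R$ which no refitting of the EHKQS equations can evade. Finally,
at any fixed order in the splitting functions, we determine the small-$x$ power
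and normalization of the gluon, and show that a linear description of the same
partons needs a negative gluon. To our knowledge these three results are new. No
fit is performed: the numbers we derive follow from inserting published values
into closed formulae.

\section{Nonlinear evolution equations}

We write $Y=\log(1/x)$, $t=\log Q^2$ and $G=xg$, and use the notation
\[
(f*h)(Y)=\int_0^Ydy\,f(Y-y)h(y),\qquad
\hat f(\omega)=\int_0^\infty dY\,e^{-\omega Y}f(Y).
\]
With the two-gluon density $G^2/\pi R^2$ of Ref.~\cite{EHKQS}, the gluon and each
quark and antiquark evolve as
\begin{align}
\partial_tG&=\partial_tG\big|_{\rm DGLAP}
-\frac92\,\frac{\alpha_s^2}{R^2Q^2}\int_0^Ydy\,G^2(y),\label{gluon}\\
\partial_t\,xq&=\partial_t\,xq\big|_{\rm DGLAP}
-\frac3{20}\,\frac{\alpha_s^2}{R^2Q^2}\,G^2 .\label{quark}
\end{align}
References~\cite{KMRS,BFMR} have $81/16$ in place of $9/2$, so their radius is
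$\sqrt{9/8}$ times ours.

In LO, $F_2=\sum_qe_q^2\,x(q+\bar q)$. Removing quark radiation from its slope, we
define
\begin{equation}
D=\partial_tF_2-\frac{2\alpha_s}{3\pi}\int_0^1dz\,\frac{1+z^2}{1-z}
\big[F_2(x/z)-F_2(x)\big],
\label{Ddef}
\end{equation}
where $F_2$ vanishes for arguments above one. The quantity $D$ is fixed by $F_2$
and $\alpha_s$. The integrand shows that
\begin{equation}
D\ge\partial_tF_2\quad\mbox{if}\quad F_2(x')\le F_2(x)\ \mbox{ for all }x'>x .
\label{Dslope}
\end{equation}
Summing Eq.~(\ref{quark}) over flavours, with
$P_{qg}=\frac12[z^2+(1-z)^2]$ and $z=e^{-s}$, gives without approximation
\begin{equation}
D=\frac{E\alpha_s}{3\pi}\Big[k*G-\frac{G^2}{G_R}\Big],\qquad
G_R=\frac{10R^2Q^2}{9\pi\alpha_s},\qquad E=\sum_qe_q^2 .
\label{master}
\end{equation}
The kernel and its transform are
\begin{equation}
k(s)=\tfrac32\big(e^{-s}-2e^{-2s}+2e^{-3s}\big),\qquad
\hat k(\omega)=\frac{3(\omega^2+3\omega+4)}{2(\omega+1)(\omega+2)(\omega+3)} .
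\label{kernel}
\end{equation}
Note that $k>0$ and $\int_0^\infty k\,ds=1$.

Sections 3.1 and 3.2 use only Eq.~(\ref{master}). There we take $G$ to be
continuously differentiable in $Y$ and zero at $x=1$. We call it {\em monotonic}
if it does not decrease with $Y$ between $x=1$ and the point considered. Nothing
is assumed about smaller $x$.

\section{Analysis and Results}

\subsection{Enhancement of the gluon distribution}

To isolate the effect of recombination, we compare $G$ with the DGLAP gluon $G_L$
that gives the same $F_2$ and $\partial_tF_2$ at the same scale. By
Eq.~(\ref{master}),
\begin{equation}
k*(G-G_L)=G^2/G_R .
\label{same}
\end{equation}
The convolution can be inverted as in Ref.~\cite{BDM}. From Eq.~(\ref{kernel}),
\[
\frac1{\omega\hat k(\omega)}=\frac23+\frac1\omega
+\frac{\omega+5/3}{\omega^2+3\omega+4},
\]
which means that $\frac23k+\rho*k=1$ with
\begin{equation}
\rho(s)=1+e^{-3s/2}\Big[\cos\frac{\sqrt7s}2
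+\frac1{3\sqrt7}\sin\frac{\sqrt7s}2\Big].
\end{equation}
It follows that $k*(\frac23H'+\rho*H')=H$ whenever $H(0)=0$. It also follows that
$k*f=0$ implies $1*f=0$, and hence $f=0$. The unique continuous solution of
Eq.~(\ref{same}) is therefore
\begin{equation}
G-G_L=\frac1{G_R}\Big[\tfrac23\,\partial_YG^2+\rho*\partial_YG^2\Big].
\label{map}
\end{equation}

The useful feature of this form is that $\rho$ is positive. With
$\theta=\sqrt7s/2$,
\[
\rho-1=\frac8{\sqrt{63}}\,e^{-3\theta/\sqrt7}
\cos\big(\theta-\arcsin\tfrac18\big).
\]
The extrema at $s>0$ lie at $\theta_n=n\pi+\arcsin\frac18-\arcsin\frac34$,
$n\ge1$, where $\rho-1=\frac23(-1)^ne^{-3\theta_n/\sqrt7}$. The lowest value is
$-0.043$, at $\theta_1=2.419$. Since $\rho(0)=2$, we have $0.95<\rho\le2$. For a
monotonic gluon $\partial_YG^2\ge0$, so the convolution in Eq.~(\ref{map}) lies
between $0.95\,G^2$ and $2G^2$. Hence, {\em for every monotonic gluon and every
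$R$, wherever $G>0$,}
\begin{equation}
\Big(0.95+\frac43\lambda_g\Big)\frac G{G_R}\ \le\ \frac{G-G_L}G\ \le\
\Big(2+\frac43\lambda_g\Big)\frac G{G_R},
\label{twosided}
\end{equation}
where $\lambda_g=\partial_Y\log G\ge0$ is the local power.

The gluon is thus enhanced at every $x$, by a relative amount of order
$\alpha_sG/R^2Q^2$. Let $a=0.95+\frac43\lambda_g$. The left inequality shows that
$G_L$ is negative wherever $G>G_R/a$. Where $G_L>0$, it is a quadratic inequality
for $G$, which requires $4aG_L\le G_R$ and gives
\begin{equation}
\frac2{1+\sqrt{1-4aG_L/G_R}}\ \le\ \frac G{G_L}\ \le\
\frac2{1-\sqrt{1-4aG_L/G_R}} .
\label{window}
\end{equation}
As $R$ decreases at fixed $G_L$ and $\lambda_g$, the smallest allowed enhancement
grows from 1 to 2, at which point the window closes.

There is also a ceiling which needs neither monotonicity nor positivity. Suppose
that $D\ge0$ for all $x\ge x_0$, and let $m$ be the maximum of $|G|$ in this
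range. At the point where it is reached, Eq.~(\ref{master}) gives
$m^2/G_R\le k*G\le m$. Therefore
\begin{equation}
|G(x,Q^2)|\le G_R\qquad\mbox{for all }x\ge x_0 .
\label{ceiling}
\end{equation}

Next, let $G$ be monotonic and proportional to $x^{-\lambda_g}$ for $x\le x_1$,
with a constant $\lambda_g>0$. In this range Eq.~(\ref{map}) becomes
\begin{equation}
G_L=G-\frac{G^2}{\hat k(2\lambda_g)G_R}+\Delta,\qquad
|\Delta|\le\frac{16}{\sqrt{63}}\,\frac{G^2(x_1)}{G_R}
\Big(\frac x{x_1}\Big)^{3/2}.
\label{power}
\end{equation}
To see this, continue the pure power to $Y=-\infty$, which gives $\Delta=0$. The
true and the continued $G^2$ both rise from zero to $G^2(x_1)$, so the constant
part of $\rho$ cancels in their difference. The oscillating part contributes at
most half of the stated bound for each of them.

With the one-loop coupling of Ref.~\cite{EHKQS}, $\Lambda^{(4)}=192$~MeV, one has
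$\alpha_s(Q_0^2)=0.415$ and $G_R=30.7\,(R/{\rm fm})^2$. We take
Eq.~(\ref{input}) to hold for $x\le0.01$ and set $R=1$~fm. As
$\hat k(0.56)=0.632$, we find $G_L=G-G^2/19.4$, with $|\Delta|<0.03$ for
$x\le10^{-3}$. The values are listed in Table~1.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$x$&$10^{-3}$&$3\cdot10^{-4}$&$10^{-4}$&$3\cdot10^{-5}$&$10^{-5}$\\
\hline
$G$&6.9&9.7&13.2&18.5&25.2\\
$G_L$&4.5&4.8&4.2&0.8&$-7.5$\\
\hline
\end{tabular}
\end{center}
\caption{\small The gluon (\ref{input}), and the DGLAP gluon with the same $F_2$
and $\partial_tF_2$, at $Q^2=1.4$~GeV$^2$.}
\end{table}

Between $x=10^{-3}$ and $10^{-4}$ the power-like gluon corresponds to a nearly
flat DGLAP gluon. This explains the numerical finding of EHKQS. Below
$x=2.5\cdot10^{-5}$, just outside the H1 range, it corresponds to a negative one.
For the CTEQ6L value $G_L=25.2/6.4\simeq3.9$ at $x=10^{-5}$,
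Eq.~(\ref{window}) confines the enhancement to $1.16\ldots7.1$ for any monotonic
gluon, and to $1.27\ldots4.7$ if $\lambda_g=0.28$. Part of the factor 6.4 must
therefore come from the different extrapolations of $F_2$ in the two sets.

\subsection{Limits on the radius}

The gain term in Eq.~(\ref{master}) is linear in $G$ and the loss term is
quadratic. A large slope of $F_2$ therefore cannot be produced by any gluon. The
relevant scale is
\begin{equation}
\frac{E\alpha_s}{3\pi}\,\frac{G_R}4=\frac{5E}{54\pi^2}R^2Q^2\le KR^2Q^2,
\qquad K=\frac{25}{243\pi^2}=0.01042 .
\label{K}
\end{equation}
The coupling has cancelled. The inequality uses $E\le10/9$, which is valid below
the $b$-threshold for any choice of the $c$-threshold.

\subsubsection{Monotonic gluons}

Let $x^\nu G$ be monotonic for some $\nu\ge0$. Then $G(Y-s)\le e^{-\nu s}G(Y)$,
and so $k*G\le\hat k(\nu)G$. Completing the square in Eq.~(\ref{master}) gives
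\begin{equation}
D\le\hat k(\nu)^2\,\frac{5E}{54\pi^2}R^2Q^2 .
\label{slope}
\end{equation}
The constant cannot be lowered: at large $Y$, a pure power $x^{-\nu}$ approaches
equality where $G=\hat k(\nu)G_R/2$. For $\nu=0$ and three flavours, the limit is
$27/5$ times smaller than the unitarity limit $R^2Q^2/3\pi^2$ \cite{AGL}, if the
two radii are identified.

Let $\Delta F_2(x)=F_2(x,Q_b^2)-F_2(x,Q_a^2)$, and let the above assumption and
the condition in Eq.~(\ref{Dslope}) hold at $x_0$ for $Q_a^2\le Q^2\le Q_b^2$.
Integration over $t$ then yields
\begin{equation}
R^2\ge\frac{\Delta F_2(x_0)}{K\,\hat k(\nu)^2\,(Q_b^2-Q_a^2)} .
\label{Rmono}
\end{equation}

\subsubsection{Arbitrary gluons}

The assumption on the shape can be removed by averaging over $x\ge x_0$ with the
weight $\zeta=(x_0/x)^{1/2}=e^{-(Y_0-Y)/2}$. Interchanging the integrations,
\[
\int_0^{Y_0}dY\,\zeta\,(k*G)=\int_0^{Y_0}dY\,\zeta\,\varphi\,G ,
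\]
where
\[
\varphi=\int_0^{Y_0-Y}ds\,k(s)e^{s/2}
=\tfrac{11}5-3\zeta+2\zeta^3-\tfrac65\zeta^5 .
\]
For any real $G$ we have $\varphi G-G^2/G_R\le\varphi^2G_R/4$. Moreover,
\[
\int_0^{Y_0}dY\,\zeta\varphi^2\le2\int_0^1d\zeta\,\varphi^2=\frac{448}{165}.
\]
Thus, {\em for a gluon distribution of any shape and sign,}
\begin{equation}
\int_{x_0}^1\frac{dx}x\Big(\frac{x_0}x\Big)^{1/2}D(x,Q^2)
\le\frac{448}{165}\,KR^2Q^2 .
\label{average}
\end{equation}
Suppose that, between $Q_a^2$ and $Q_b^2$, Eq.~(\ref{Dslope}) applies for
$x_0\le x\le x_1$ and $D\ge0$ for $x>x_1$. Then
\begin{equation}
R^2\ge\frac{165}{448}\,\frac W{K(Q_b^2-Q_a^2)},\qquad
W=\int_{x_0}^{x_1}\frac{dx}x\Big(\frac{x_0}x\Big)^{1/2}\Delta F_2(x).
\label{Rany}
\end{equation}
Both conditions concern $F_2$ and not the gluon. The second is met if some LO
DGLAP fit with a non-negative gluon describes $F_2$ at $x>x_1$, as the standard
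LO global fits do.

\subsubsection{Comparison with the H1 data}

The H1 collaboration has summarized the data used by EHKQS in the form
$F_2=c\,x^{-\lambda_F}$ for $x\le0.01$ \cite{H1rise}. Table~2 of that paper gives
\begin{center}
\begin{tabular}{l|cccc}
$Q^2$ [GeV$^2$]&2.0&2.5&3.5&5.0\\
\hline
$c$&0.172&0.167&0.180&0.181\\
$\lambda_F$&0.159&0.169&0.179&0.196
\end{tabular}
\end{center}
We use two pairs of scales, with $x_1=3.2\cdot10^{-3}$ and with $x_0$ inside the
measured range of both members of the pair. In this range $F_2>0.42$, which is
above its values at larger $x$, so Eq.~(\ref{Dslope}) applies. The integral $W$ is
the difference between the values of
\[
F_2(x_0)\,\frac{1-(x_0/x_1)^{\lambda_F+1/2}}{\lambda_F+1/2}
\]
at the two scales. The resulting limits are shown in Table~2.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$Q_a^2,\ Q_b^2$&$x_0$&$\Delta F_2(x_0)$&$W$&
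\multicolumn{2}{c|}{smallest $R$ in GeV$^{-1}$ (fm)}\\
{}[GeV$^2$]&&&&monotonic $G$&arbitrary $G$\\
\hline
2.0,\ 3.5&$8\cdot10^{-5}$&0.203&0.251&3.6\ (0.71)&2.4\ (0.48)\\
2.5,\ 5.0&$1.3\cdot10^{-4}$&0.288&0.341&3.3\ (0.66)&2.2\ (0.43)\\
\hline
\end{tabular}
\end{center}
\caption{\small Lower limits on $R$ from Eq.~(\ref{Rmono}) with $\nu=0$ and from
Eq.~(\ref{Rany}), for the central values of the H1 parameters.}
\end{table}

The correlations between $c$ and $\lambda_F$ are not tabulated in
Ref.~\cite{H1rise}, so we assign no confidence level. For orientation, an
independent 3\,\% error on $F_2$ at each scale would move the limits by
7--10\,\%.

The radius used by EHKQS can thus be reduced by at most about 30\,\% if the gluon
is to remain monotonic. If it rises at least as fast as $x^{-0.2}$, then
$\hat k(0.2)=0.824$ and the first row gives $R\ge0.86$~fm. The customary hot-spot
radius of 2~GeV$^{-1}$ \cite{KMRS} is 1.89~GeV$^{-1}$ in our normalization. For a
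monotonic gluon it allows $\Delta F_2\le0.056$ where 0.203 is measured, and it is
excluded. For an arbitrary gluon it allows $W\le0.151$ against 0.251, and it is
disfavoured.

\subsection{The small-$x$ power of the gluon distribution}

We now include the gluon equation and drop the restriction to LO. For a fixed
number of flavours $n_f$, the moments of $G$ and of the singlet
$S=\sum_qx(q+\bar q)$ obey
\begin{equation}
\begin{split}
\partial_t\hat S&=\gamma_{qq}\hat S+\gamma_{qg}\hat G-\kappa h_qM,\\
\partial_t\hat G&=\gamma_{gq}\hat S+\gamma_{gg}\hat G-\kappa h_gM,
\end{split}
\label{moments}
\end{equation}
where
\[
\kappa=\frac{\alpha_s^2}{R^2Q^2},\qquad
M(\omega,t)=\int_{Y_c}^\infty dY\,e^{-\omega Y}G^2 .
\]
We need only that $\gamma_{ij}(\omega,t)$ and $h_i(\omega)$ are analytic for
${\rm Re}\,\omega>0$, with $\gamma_{ij}$ continuous in $t$. For the anomalous
dimensions this is true at every fixed order.

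The GLRMQ terms have $Y_c=0$, $h_g=9/(2\omega)$ and $h_q=3n_f/10$.
Momentum-conserving terms of the Zhu--Ruan type are also of this form. In them a
loss term $L_i(x)$, which is a positive convolution of $G^2$ over momentum
fractions below $1/2$, is accompanied by a gain term $\frac12L_i(x/2)$. Then
$Y_c=\log2$, and $h_g$ is $1-2^{\omega-1}$ times a positive function, so that
$h_g>0$ for $0<\omega<1$.

We consider continuous solutions on $t_0\le t\le t_1$ with two properties:
\begin{itemize}
\item[(i)] At $t_0$, $x^\lambda S\to A_S$ and $x^\lambda G\to A_G$ as $x\to0$, for
some $\lambda>0$. Either constant may vanish.
\item[(ii)] For all $0<x\le1$, $G$ and $S$ are non-negative and bounded by
${\rm const}\cdot x^{-N}$, where $N\ge\lambda$ and $h_g>0$ on $[\lambda,2N]$.
\end{itemize}
Any $N$ is allowed for the GLRMQ terms, and any $N<1/2$ for the
momentum-conserving ones. We put $\eta=h_q/h_g$ and $\epsilon=\omega-\lambda$,
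and define
\begin{equation}
r(t)=(A_S-\eta A_G)\exp\int_{t_0}^tdt'\,(\gamma_{qq}-\eta\gamma_{gq})
\,\Big|_{\omega=\lambda}.
\label{r}
\end{equation}
We shall show that {\em for $t_0<t<t_1$ the moments converge for
$\omega>\lambda$, and}
\begin{equation}
\lim_{\epsilon\downarrow0}\epsilon\hat S=r(t),\qquad
\lim_{\epsilon\downarrow0}\epsilon\hat G=0 .
\label{residues}
\end{equation}
{\em Furthermore, for any $t_0<t_a<t_b<t_1$,}
\begin{equation}
\lim_{Y\to\infty}\frac1Y\int_0^Ydy\,e^{-\lambda y}
\int_{t_a}^{t_b}dt\,\kappa\,G^2
=\frac1{h_g(\lambda)}\int_{t_a}^{t_b}dt\,\gamma_{gq}(\lambda,t)\,r(t).
\label{meansquare}
\end{equation}

\subsubsection{Derivation}

We use two classical facts about the Laplace transform of a function $f\ge0$
\cite{WIDDER}. By Landau's theorem, $\hat f$ is singular at the real point of its
abscissa of convergence. By Karamata's theorem, $\epsilon\hat f(\epsilon)\to L$ as
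$\epsilon\downarrow0$ implies $Y^{-1}\int_0^Yf\,dy\to L$. We also bound a moment
of $G$ by a moment of $G^2$, a standard device for semilinear equations
\cite{KAPLAN}.

The nonlinear term cancels in the combination $J=\hat S-\eta\hat G$:
\begin{align}
\partial_tJ&=b_1J+b_2\hat G,\label{J}\\
\partial_t\hat G&=\gamma_{gq}J+b_3\hat G-\kappa h_gM,\label{Gm}
\end{align}
with $b_1=\gamma_{qq}-\eta\gamma_{gq}$,
$b_2=\gamma_{qg}-\eta\gamma_{gg}+\eta b_1$ and
$b_3=\gamma_{gg}+\eta\gamma_{gq}$.

The first step is to extend these equations from $\omega>2N$ down to
$\omega>\lambda$. Suppose that $\int_{t_0}^TM\,dt$ converges for $\omega>\sigma$,
where $\lambda<\sigma\le2N$. By (ii) this is so for $\sigma=2N$ and $T=t_1$. The
Cauchy--Schwarz inequality then makes $\int_{t_0}^T\hat G\,dt$ converge for
$\omega>\sigma/2$. Let $\sigma'=\max(\lambda,\sigma/2)$. Solving the linear
equation (\ref{J}) continues $J$ analytically along $(\sigma',2N]$ for all
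$t\le T$. Multiplying Eq.~(\ref{Gm}) by $T-t$ and integrating, we get
\begin{multline*}
h_g\int_{t_0}^Tdt\,(T-t)\kappa M=(T-t_0)\hat G(t_0)\\
+\int_{t_0}^Tdt\,\big[(T-t)(\gamma_{gq}J+b_3\hat G)-\hat G\big].
\end{multline*}
The right side is analytic along $(\sigma',2N]$, where $h_g>0$. The integral on
the left is the Laplace transform of a non-negative function, so by Landau's
theorem it converges for $\omega>\sigma'$. Our supposition therefore holds with
$\sigma'$ in place of $\sigma$, for any smaller $T$.

After finitely many repetitions we reach $\sigma=\lambda$, with $T$ as close to
$t_1$ as we wish. The integral of Eq.~(\ref{Gm}) from $t_0$ to $t$ now continues
$\hat G(t)$, and with it $\hat S=J+\eta\hat G$, along $(\lambda,2N]$. By Landau's
theorem both moments converge for $\omega>\lambda$, and by analyticity
Eqs.~(\ref{J}) and (\ref{Gm}) hold there.

The second step is to let $\epsilon\downarrow0$. Below, $C$ denotes constants
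independent of $\epsilon$. By (i), $\epsilon J(t_0)\to A_S-\eta A_G$ and
$\epsilon\hat G(t_0)\to A_G$. The last term of Eq.~(\ref{Gm}) is non-positive and
$\hat G\ge0$, so Gronwall's inequality gives $|J|+\hat G\le C/\epsilon$ on
$[t_0,T]$. Integrating Eq.~(\ref{Gm}) then gives $\int M\,dt\le C/\epsilon$. Since
$\hat G\le C+(M/\omega)^{1/2}$, we obtain
\begin{equation}
\int_{t_0}^Tdt\,\hat G\le C\epsilon^{-1/2}.
\label{half}
\end{equation}
The source term of Eq.~(\ref{J}) thus drops out of $\epsilon J$, and
$\epsilon J\to r(t)$ uniformly in $t$.

Equation~(\ref{Gm}) also gives $\partial_t\hat G\le C/\epsilon$. For
$0<\delta<t-t_0$ it follows that
\[
\hat G(t)\le\frac1\delta\int_{t-\delta}^tdt'\,\hat G+\frac{C\delta}\epsilon .
\]
By Eq.~(\ref{half}), $\limsup\epsilon\hat G(t)\le C\delta$. As $\delta$ is
arbitrary, Eq.~(\ref{residues}) follows.

Finally, we multiply Eq.~(\ref{Gm}) by $\epsilon$ and integrate it from $t_a$ to
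$t_b$. All terms containing $\hat G$ vanish in the limit, which leaves
\[
\epsilon\,h_g\int_{t_a}^{t_b}dt\,\kappa M\ \to\
\int_{t_a}^{t_b}dt\,\gamma_{gq}\,r .
\]
Karamata's theorem turns this into Eq.~(\ref{meansquare}).

\subsubsection{Consequences}

Since $S\ge0$, we must have $r\ge0$. For the GLRMQ terms this reads
\begin{equation}
A_S\ge\frac{n_f\lambda}{15}A_G .
\end{equation}
An input whose gluon has a steeper power than its sea has $A_S=0<A_G$ and violates
this condition. It has no non-negative, power-bounded evolution over any interval
of $Q^2$, however short, and for any finite $R$. In particular, the power in
Eq.~(\ref{input}) cannot be continued to $x\to0$ together with a sea as flat as
the measured $F_2$.

For $r>0$, Eq.~(\ref{meansquare}) states that
$G^2\simeq\gamma_{gq}S/(\kappa h_g)$ on average, with $S\simeq r\,x^{-\lambda}$.
For the GLRMQ terms and the LO anomalous dimension
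\[
\gamma_{gq}=\frac{2\alpha_s}{3\pi}\,
\frac{\omega^2+3\omega+4}{\omega(\omega+1)(\omega+2)},
\]
the root-mean-square gluon is
\begin{equation}
G_{\rm rms}\simeq RQ\left[\frac{4\,r(t)}{27\pi\alpha_s}\,
\frac{\lambda^2+3\lambda+4}{(\lambda+1)(\lambda+2)}\right]^{1/2}x^{-\lambda/2}.
\label{rms}
\end{equation}
The evolution itself thus generates a power-like gluon, with half the power of the
sea. All input gluons flatter than the sea have $A_G=0$ and lead to the same
result, even the valence-like ones.

Consider lastly a power-bounded DGLAP solution $(\tilde S,\tilde G)$ that
coincides with the nonlinear one at a scale $t_m\in(t_0,t_1)$. This idealizes the
merging seen by EHKQS at $Q^2\gtrsim10$~GeV$^2$. Let $U(\omega)$ be the DGLAP
evolution matrix from a lower scale $t$ to $t_m$. The moments of
$(\tilde S,\tilde G)$ at $t$ are $U^{-1}$ times the nonlinear moments at $t_m$. By
Eq.~(\ref{residues}), the gluon moment at $t$ behaves as $-A_-/\epsilon$, where
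\begin{equation}
A_-=\frac{U_{gq}(\lambda)}{\det U(\lambda)}\,r(t_m).
\label{negative}
\end{equation}
Here $\det U=\exp\int{\rm tr}\,\gamma\,dt>0$. Also $U_{gq}>0$, provided that
$\gamma_{gq}>0$ and $\gamma_{qg}\ge0$ at $\omega=\lambda$. This proviso always
holds in LO, and it is the only condition to be checked at higher orders. So
$A_->0$ whenever $r>0$.

If $\tilde G$ were non-negative at all sufficiently small $x$, its moment would
converge for $\omega>\lambda$ by Landau's theorem and would be bounded from below.
This contradicts Eq.~(\ref{negative}). Hence {\em the DGLAP gluon takes negative
values at arbitrarily small $x$, at every scale below $t_m$.} Its leading
singularity is that of a term $-A_-x^{-\lambda}$, the form which is added by hand
in linear fits \cite{MRW,BFMR}. The power is that of the sea, and $A_-$ does not
depend on $R$.

\section{Discussion and Conclusions}

The scope of these results should be stated clearly. We have not produced a new
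set of parton distributions or a lower $\chi^2$, and we do not claim that the data
require recombination. Our limits on $R$ are one-sided.

Sections 3.1 and 3.2 refer to the LO quark equation (\ref{quark}), in which, as in
Ref.~\cite{EHKQS}, the higher-twist gluon distribution of Ref.~\cite{MQ} is
omitted. They are unaffected by any change in the gluon equation alone, such as
higher recombination terms or a correction that restores momentum conservation.
The constants would change with the NLO kernel $P_{qg}$, with further terms in the
quark equation, or with power corrections to $F_2$. The radii of
Refs.~\cite{DGHP,BFMR} belong to different equations, so Table~2 neither confirms
nor contradicts them.

Section 3.3 holds at any fixed order, but only for recombination terms quadratic
in $G$. It does not cover the eikonalized equations of Ref.~\cite{BFMR}. We have
not proved that a solution with property (ii) exists for a given input. The
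statement is an alternative: either no such solution exists, or
Eqs.~(\ref{residues}), (\ref{meansquare}) and (\ref{negative}) hold. The
asymptotic regime has $G\ll S$, which by Eq.~(\ref{rms}) means $S\gg G_R$. For
$R=1$~fm this lies far below the HERA range in $x$, where higher recombination
terms are expected to matter. These results therefore describe the equations used
in fits, and need not describe the proton. The sign change of $G_L$ in Table~1, in
contrast, occurs at the edge of the measured range.

To conclude, the enhancement of small-$x$ gluons, which EHKQS found numerically
for one radius, holds for every monotonic gluon and every radius, and its size is
bounded by Eq.~(\ref{twosided}). Within the same equations, the H1 data imply
$R\gtrsim0.7$~fm for monotonic gluons and $R\gtrsim0.5$~fm for arbitrary ones. In
a non-negative solution the asymptotic power of the gluon is not a free parameter
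but half that of the sea, and a linear evolution that reproduces the same partons
at a higher scale must start from a gluon that is negative at small $x$.

\begin{thebibliography}{99}
\bibitem{DGLAP} V.N. Gribov and L.N. Lipatov, Sov. J. Nucl. Phys. 15 (1972) 438;
Yu.L. Dokshitzer, Sov. Phys. JETP 46 (1977) 641;
G. Altarelli and G. Parisi, Nucl. Phys. B126 (1977) 298.
\bibitem{GLR} L.V. Gribov, E.M. Levin and M.G. Ryskin, Phys. Rept. 100 (1983) 1.
\bibitem{MQ} A.H. Mueller and J. Qiu, Nucl. Phys. B268 (1986) 427.
\bibitem{EHKQS} K.J. Eskola, H. Honkanen, V.J. Kolhinen, J. Qiu and C.A. Salgado,
Nucl. Phys. B660 (2003) 211, hep-ph/0211239.
\bibitem{H1} C. Adloff et al. (H1), Eur. Phys. J. C21 (2001) 33, hep-ex/0012053.
\bibitem{MRW} A.D. Martin, M.G. Ryskin and G. Watt, hep-ph/0406225.
\bibitem{DGHP} P. Duwent\"aster, V. Guzey, I. Helenius and H. Paukkunen,
arXiv:2312.12993.
\bibitem{ZR} W. Zhu and J. Ruan, Nucl. Phys. B559 (1999) 378.
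\bibitem{BFMR} V. Bertone, C.A. Flett, A.D. Martin and M.G. Ryskin,
arXiv:2608.25724.
\bibitem{ansatz} M. Lalung, P. Phukan and J.K. Sarma, arXiv:1801.06360;
{\em New exact analytical solution of the nonlinear
Gribov-Levin-Ryskin-Mueller-Qiu equation}, arXiv:2401.15651.
\bibitem{PRYTZ} K. Prytz, Phys. Lett. B311 (1993) 286.
\bibitem{BDM} M.M. Block, L. Durand and D.W. McKay, Phys. Rev. D77 (2008) 094003;
Phys. Rev. D79 (2009) 014031.
\bibitem{BOROUN} G.R. Boroun, {\em Analytic derivation of the non-linear gluon
distribution function}, arXiv:2110.11716.
\bibitem{AGL} A.L. Ayala, M.B. Gay Ducati and E.M. Levin, Phys. Lett. B388 (1996)
188, hep-ph/9607210.
\bibitem{KMRS} J. Kwiecinski, A.D. Martin, W.J. Stirling and R.G. Roberts,
Phys. Rev. D42 (1990) 3645.
\bibitem{H1rise} C. Adloff et al. (H1), Phys. Lett. B520 (2001) 183,
hep-ex/0108035.
\bibitem{WIDDER} D.V. Widder, {\em The Laplace Transform}, Princeton University
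Press, 1941, Chapters II and V.
\bibitem{KAPLAN} S. Kaplan, Comm. Pure Appl. Math. 16 (1963) 305.
\end{thebibliography}

\end{document}
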